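# A short proof of the Dejak–Gang–Sigal–Wang blow-up theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Dejak, Gang, Sigal and Wang on blow-up for $u_t=u_{xx}+|u|^{p-1}u$. It covers every $p>1$ and their whole class of $L^\infty$ data. The proof iterates one lemma about the equation on a fixed time interval. That lemma uses only the comparison principle, the heat kernel and Taylor's formula.

## 1. Introduction

Let $p>1$ and consider
$$u_t=u_{xx}+|u|^{p-1}u,\qquad u(\cdot,0)=u_0\in L^\infty(\mathbb R). \tag{1}$$
Write $q=1/(p-1)$, $\langle x\rangle=(1+x^2)^{1/2}$, and
$$\|r\|_*=\|\langle x\rangle^{-3}r\|_\infty,\qquad \Psi_{b,c}(y)=\Big(\frac{2c}{p-1+by^2}\Big)^q,\qquad \delta=(2/3)^q-(1/2)^q .$$

**Theorem 1.** *Given $p>1$ and $M>0$, there are $b_*,C>0$ with the following property. Let $\frac12\le c_0\le2$ and $0<b_0\le b_*$, and let $u_0$ be even with*
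$$\|u_0-\Psi_{b_0,c_0}\|_\infty\le q^q\delta,\qquad \|u_0-\Psi_{b_0,c_0}\|_*\le Mb_0^2 .$$

**(i)** *The solution of (1) blows up at a finite time $T$.*

**(ii)** *There are positive functions $\lambda,b,c\in C^1[0,T)$, with $\lambda(0)=\sqrt{2c_0+2qb_0}$ and $b\le Cb_0$, such that*
$$u(x,t)=\lambda^{2q}\big[\Psi_{b,c}(y)+\eta(y,t)\big],\qquad y=\lambda x,\qquad \|\eta(\cdot,t)\|_*\le Cb(t)^2 .$$

**(iii)** *As $t\uparrow T$, with $s=|\log(T-t)|$,*
$$\lambda=\frac{1+o(1)}{\sqrt{T-t}},\qquad b=\frac{(p-1)^2}{4ps}\big(1+O(s^{-1/2})\big),\qquad c=\frac12-\frac{p-1}{4ps}\big(1+O(s^{-1})\big).$$

This is Theorem 1 of [DGSW], with an explicit smallness constant in the unweighted norm. The value $b_0=0$, formally allowed there, has to be excluded: the solution is then constant in $x$, and $0<b\le Cb_0$ is impossible.

The theorem in [DGSW] also says that the parameters are unique. This needs a normalization, because the leading term depends only on $\lambda^2b$ and $\lambda^2c$. The normalizations used in their proof are, with $a=2c-\frac12$,
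$$\int\eta\,e^{-ay^2/2}dy=\int\eta\,y^2e^{-ay^2/2}dy=0, \tag{O}$$
$$\lambda'=a\lambda^3 . \tag{G}$$

**Theorem 2 (uniqueness).** *There is $\kappa=\kappa(p)>0$ such that, with $R=(0,\kappa)\times(\frac12-\kappa,\frac12+\kappa)$ and $b_*$ small enough, the following hold.*

**(a)** *The functions in Theorem 1 can be chosen to satisfy (O) as well. For this $\lambda$, the pair $(b(t),c(t))$ is the only point of $R$ satisfying (O).*

**(b)** *Exactly one $C^1$ triple $(\lambda,b,c):[0,T)\to(0,\infty)\times R$ with $\lambda(0)=\sqrt{2c_0+2qb_0}$ satisfies both (O) and (G). It satisfies (ii), the formulas for $\lambda$ and $b$ in (iii), and $c=\frac12-qb+O(b^2)$.*

Thus the triple in (a) satisfies every estimate stated in [DGSW, Theorem 1]. For the triple in (b), the relative error $O(s^{-1})$ in the formula for $c$ is false. The appendix shows that this error has exact order $s^{-1}\log s$.

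### Previous proofs

The profile goes back to Berger and Kohn [BeK], Filippas and Kohn [FK], and Herrero and Velázquez [HV], among others. The proofs I know that specified data develop this profile are of three kinds.

1. Bricmont and Kupiainen [BrK] and Merle and Zaag [MZ] use a Hermite decomposition, Feynman–Kac estimates for the linearized propagator, and a topological argument to select the data.
2. Dejak, Gang, Sigal and Wang [DGSW] replace the topological argument by modulation equations. They keep the propagator estimates and close a bootstrap for four majorants. Egli, Gang, Kong and Sigal [EGKS] streamline that proof and extend it to non-even data in all dimensions, with the same main components. Theirs is the simplest earlier proof of Theorem 1 that I know.
3. Hou, Nguyen and Wang [HNW] (for $p=2$) and Chen, Hou, Nguyen and Wang [CHNW] (for all $p$) avoid spectral analysis. They use dynamic rescaling, singular weights and high-order energy estimates. They need data in high-order weighted Sobolev spaces, so they do not cover Theorem 1, whose data may be discontinuous and need not decay.

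For radially decreasing solutions, Souplet [S] gave a simple proof of sharp upper bounds for the profile.

### What is new

The contribution is the proof. The proof of Theorem 1, in §§2–3, uses no spectral decomposition, no path integral, no energy estimate, no topological argument and no implicit function theorem. It never estimates a derivative of $u$. The conditions (O) and (G) play no part in the dynamics and are imposed afterwards, in §4.

The mechanism is as follows. Normalize the solution so that it should blow up near time $1$, and stop at time $1-\varepsilon$. By then a perturbation has grown by the factor $\varepsilon^{-q-1}$. Rescaling to unit size multiplies it by $\varepsilon^q$ and replaces $x$ by $\sqrt\varepsilon\,y$. So a perturbation bounded by $|x|^3$ contracts by the factor $\sqrt\varepsilon$. We obtain such a bound by subtracting the quadratic Taylor polynomial of the *free* heat evolution of the perturbation. This costs nothing, because the profile is itself a power of a quadratic polynomial and absorbs it.

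Several ingredients have precedents. Alternating evolution and rescaling is the algorithm of [BeK] and the renormalization viewpoint of [BrK]. The cubic weight also comes from [BrK]. Damping through vanishing at the origin is used in [HNW, CHNW]. Subtracting a Taylor polynomial and rescaling is the standard iteration of regularity theory, as in [C].

### Standard facts used

Solutions are understood in the sense of Duhamel's formula. We use two textbook facts (see [QS]).

* Problem (1) has a unique maximal solution that is bounded on compact time intervals. It is classical for $t>0$. If its existence time $T$ is finite, then $\|u(t)\|_\infty\to\infty$ as $t\uparrow T$. By uniqueness, even data give even solutions.
* (Comparison.) Suppose $V$ is bounded, $z$ and $G$ grow at most polynomially in $x$, and $z_t=z_{xx}+Vz+G$. If $G\ge0$ and $z(\cdot,0)\ge0$, then $z\ge0$. Consequently, bounded sub- and supersolutions of (1) stay ordered.

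## 2. One step

Put $\nu=q+1$ and $k=4\nu=4p/(p-1)$. The function $U=q^{-q}u$ solves
$$U_t=U_{xx}+f(U),\qquad f(U)=q|U|^{p-1}U,\qquad f'(U)=\nu|U|^{p-1}. \tag{2}$$
This equation is invariant under $U\mapsto\ell^qU(\sqrt\ell\,x,\ell t)$. For a positive function $Q(x,t)$ and $\Phi=Q^{-q}$, differentiation gives
$$\Phi_{xx}+f(\Phi)-\Phi_t=qQ^{-\nu}E[Q],\qquad E[Q]:=Q_t+1-Q_{xx}+\nu Q_x^2/Q. \tag{3}$$

**The length of the step.** Differentiating the heat kernel gives an absolute constant $C_1$ such that
$$|\partial_x^je^{t\partial_x^2}r(x)|\le C_1\|r\|_*\qquad(|x|\le1,\quad \tfrac12\le t\le1,\quad 0\le j\le3). \tag{4}$$
Let $C_0=2C_1+3e^8$. Fix $\varepsilon=\varepsilon(p)>0$ with
$$C_0\sqrt\varepsilon\le\tfrac14,\qquad 2(4\varepsilon)^q\le\delta, \tag{5}$$
and put $\theta=1-\varepsilon$. Also fix $K\ge1$.

From now on, constants $C$, constants in $O(\cdot)$ and smallness thresholds depend only on $p$ and $K$. The only exception is in asymptotic formulas as $t\uparrow T$, where they may depend on the datum.

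**The approximate solution.** For small $\beta>0$, let
$$A'=2B-1,\qquad B'=-kB^2/A,\qquad A(0)=1,\quad B(0)=\beta. \tag{6}$$
For $t\le\theta$ we have $0<B\le\beta$ and $1-t\le A\le1-t+2\beta$, so the solution exists on $[0,\theta]$. Since $(1/B)'=k/A$,
$$B=\beta+O(\beta^2),\qquad 1/B(\theta)=1/\beta+k\log(1/\varepsilon)+O(\beta). \tag{7}$$
Set $Q=A+Bx^2$ and $\Phi=Q^{-q}$. Using $Q\ge2\sqrt{AB}\,|x|$, we get
$$E[Q]=kB^2x^2\Big(\frac1Q-\frac1A\Big)=-\frac{kB^3x^4}{AQ}=O(\beta^{5/2}|x|^3). \tag{8}$$

Call a pair $(v,\beta)$ *admissible* if $v$ is even and $r=v-(1+\beta x^2)^{-q}$ satisfies
$$\|r\|_\infty\le\delta,\qquad d:=\beta^{-2}\|r\|_*\le K .$$

**Lemma.** *Let $(v,\beta)$ be admissible, with $\beta>0$ small. Then the solution $U$ of (2) with datum $v$ exists on $[0,\theta]$, and on this interval*
$$|U|\le C,\qquad |U-\Phi|\le C\beta^2\langle x\rangle^3. \tag{9}$$
*Moreover, there are numbers*
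$$\alpha=A(\theta)+O(d\beta^2),\qquad \beta_+=B(\theta)+O(d\beta^2) \tag{10}$$
*such that, with $v_+(y)=\alpha^qU(\sqrt\alpha\,y,\theta)$, the pair $(v_+,\beta_+)$ is admissible and*
$$d_+\le\tfrac12d+C\beta^{1/2}. \tag{11}$$

**Proof.** *Step 1: an upper bound for $|U|$.* Let
$$\sigma=\beta^{1/4},\qquad \varphi(x)=\frac{\beta x^2}{1+2\beta x^2},\qquad \bar Q=1-t-\sigma(1+t)+\varphi .$$
On $[0,\theta]$ we have $\bar Q\ge\varepsilon/2+\varphi$. Since $|\varphi''|+\varphi'^2\le C\beta$, it follows that $E[\bar Q]=-\sigma+O(\beta)\le0$. By (3), $\bar Q^{-q}$ is a supersolution. Since $f$ is odd, $-\bar Q^{-q}$ is a subsolution.

We check that $|v|\le\bar Q^{-q}$ at $t=0$. Where $\beta x^2\le1$, we have $|r|\le C\beta^{1/2}$, and so
$$\bar Q^{-q}\ge(1+\beta x^2-\sigma)^{-q}\ge(1+\beta x^2)^{-q}+q2^{-\nu}\sigma\ge|v| .$$
Where $\beta x^2\ge1$, we have $|v|\le2^{-q}+\delta=(3/2)^{-q}\le\bar Q^{-q}$.

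By comparison, $U$ exists on $[0,\theta]$ and $|U|\le\bar Q^{-q}$. In particular,
$$|U|^{p-1}\le\frac1{1-t-2\sigma}\ \text{ everywhere},\qquad |U|\le3^q\ \text{ where }\beta x^2\ge1. \tag{12}$$

*Step 2: a weighted bound for the error.* The function $\rho=(1-t)^\nu(U-\Phi)$ solves
$$\rho_t=\rho_{xx}+V\rho+G,\qquad\rho(\cdot,0)=r,$$
where
$$V=\nu\int_0^1|\Phi+\mu(U-\Phi)|^{p-1}d\mu-\frac\nu{1-t},\qquad G=q(1-t)^\nu Q^{-\nu}E[Q].$$
By (12) and $Q\ge1-t$, we have $-\nu/\varepsilon\le V\le1$ for small $\beta$. By (8), $|G|\le C\beta^{5/2}\langle x\rangle^3$.

Since $(\langle x\rangle^3)''\le6\langle x\rangle^3$, we have $(\partial_t-\partial_x^2-V)(e^{8t}\langle x\rangle^3)\ge\langle x\rangle^3$. Comparison therefore gives
$$|\rho|\le e^{8}\big(d\beta^2+C\beta^{5/2}\big)\langle x\rangle^3. \tag{13}$$
Together with (12), this proves (9).

*Step 3: subtracting a Taylor polynomial.* We first note that $|V|\le C\beta\langle x\rangle^2$. Where $\beta x^2\ge1$, this holds because $V$ is bounded. Where $\beta x^2\le1$, we have $\varepsilon\le Q\le3$ and $U-\Phi=O(\beta^2\langle x\rangle^3)=O(\beta^{1/2})$. So the integrand in $V$ equals
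$$Q^{-1}+O(\beta^2\langle x\rangle^3)=(1-t)^{-1}+O(\beta\langle x\rangle^2).$$

Hence $|V\rho+G|\le C\beta^{5/2}\langle x\rangle^5$. By Duhamel's formula,
$$\rho(x,\theta)=g(x)+O(\beta^{5/2})\quad\text{for }|x|\le1,\qquad\text{where } g:=e^{\theta\partial_x^2}r .$$
Let $P(x)=g(0)+\frac12g''(0)x^2$. We claim that
$$|\rho(x,\theta)-P(x)|\le C_0\,d\beta^2|x|^3+C\beta^{5/2}\langle x\rangle^3\qquad\text{for all }x. \tag{14}$$
For $|x|\le1$, this follows from Taylor's formula and (4), because $g$ is even. For $|x|\ge1$, bound the two terms separately: use (13) with $\langle x\rangle^3\le3|x|^3$, and use $|P|\le2C_1d\beta^2|x|^3$, which follows from (4).

*Step 4: absorbing the polynomial.* From here on $t=\theta$. Define $\alpha$ and $\beta_+$ by
$$Q_+:=Q-P/q=\alpha+\beta_+x^2 .$$
Then (10) follows from (4). By the mean value theorem, $Q_+^{-q}-Q^{-q}=\tilde Q^{-\nu}P$ for some $\tilde Q$ between $Q$ and $Q_+$. We have $\tilde Q\ge\varepsilon/2$ and $\tilde Q=\varepsilon+O(\beta\langle x\rangle^2)$, so
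$$|\tilde Q^{-\nu}-\varepsilon^{-\nu}|\,|P|\le C\min(1,\beta\langle x\rangle^2)\,\beta^2\langle x\rangle^2\le C\beta^{5/2}\langle x\rangle^3 .$$
Since $U=Q^{-q}+\varepsilon^{-\nu}\rho$, estimate (14) yields
$$|U-Q_+^{-q}|\le C_0\varepsilon^{-\nu}d\beta^2|x|^3+C\beta^{5/2}\langle x\rangle^3. \tag{15}$$

*Step 5: rescaling.* The new error is
$$r_+(y)=v_+(y)-(1+\beta_+y^2)^{-q}=\alpha^q\,(U-Q_+^{-q})(\sqrt\alpha\,y).$$
We have $\alpha=\varepsilon+O(\beta)$ and $\beta_+/\beta=1+O(\beta)$. Hence $\varepsilon^{-\nu}\alpha^{q+3/2}=\sqrt\varepsilon+O(\beta)$, and (15) and (5) give
$$d_+\le\big(C_0\sqrt\varepsilon+O(\beta)\big)d+C\beta^{1/2}\le\tfrac12d+C\beta^{1/2}\le K .$$

It remains to bound $\|r_+\|_\infty$. Where $\beta x^2\le1$, (15) gives $|U-Q_+^{-q}|\le C\beta^{1/2}$. Where $\beta x^2\ge1$, both $|U|$ and $Q_+^{-q}$ are at most $3^q$. Therefore $\|r_+\|_\infty\le2(3\alpha)^q\le2(4\varepsilon)^q\le\delta$. ∎

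## 3. Proof of Theorem 1

**Iteration.** Let $U=q^{-q}u$, $\ell_0=1/(2c_0)\in[\frac14,1]$ and $\beta_0=qb_0\ell_0$. Then $\Psi_{b_0,c_0}=q^q(\ell_0+\beta_0x^2)^{-q}$. Put $v_0(y)=\ell_0^qU(\sqrt{\ell_0}\,y,0)$. By hypothesis, $(v_0,\beta_0)$ is admissible with $K=\max(1,16Mq^{-q-2})$.

Apply the Lemma repeatedly, for as long as $\beta_n\le2\beta_0$. It produces numbers $\alpha_n$ and admissible pairs $(v_n,\beta_n)$. By scale invariance,
$$v_n(y)=\ell_n^qU(\sqrt{\ell_n}\,y,t_n),\qquad\text{where}\quad \ell_{n+1}=\alpha_n\ell_n,\quad t_{n+1}=t_n+\theta\ell_n,\quad t_0=0 .$$
By (7) and (10), we have $\varepsilon/2\le\alpha_n\le1/2$ and
$$1/\beta_{n+1}=1/\beta_n+k\log(1/\alpha_n)+O(d_n+\beta_n).$$
By (11), $\sum_{j<n}d_j\le2K+C\sum_{j<n}\beta_j^{1/2}$. Summing the previous identity therefore gives
$$\frac1{\beta_n}=\frac1{\beta_0}+k\log\frac{\ell_0}{\ell_n}+O\Big(1+\sum_{j<n}\beta_j^{1/2}\Big). \tag{16}$$
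The logarithmic term is at least $2n$, and the error is $O(1+n\beta_0^{1/2})$. So for small $b_0$,
$$1/\beta_n\ge1/(2\beta_0)+n .$$
Thus the iteration never stops, and the error in (16) is $O(1+\sqrt n)$.

The times $t_n$ increase to $T=\theta\sum\ell_n<\infty$. The solution exists on $[0,T)$, and $\|U(t_n)\|_\infty\ge(1-\delta)\ell_n^{-q}\to\infty$. This proves (i).

**Joining the steps.** Let $(A_n,B_n)$ solve (6) with $\beta=\beta_n$. On $[t_n,t_{n+1})$ put
$$\mathcal A(t)=\ell_nA_n(\tau),\qquad\mathcal B(t)=B_n(\tau),\qquad\tau=(t-t_n)/\ell_n .$$
These functions are $C^1$ across $t_{n+1}$ if, at $\tau=\theta$,
$$A_n=\alpha_n,\qquad A_n'=2\beta_{n+1}-1,\qquad B_n=\beta_{n+1},\qquad B_n'=-k\beta_{n+1}^2/\alpha_n .$$
By (6) and (10), all four equalities hold up to $O(\beta_n^2)$. We make them exact by adding to $A_n$ and $B_n$ linear combinations of $\tau^2$ and $\tau^3$ with coefficients $O(\beta_n^2)$. This changes $(A_n+B_nx^2)^{-q}$ by $O(\beta_n^2\langle x\rangle^2)$, so (9) still holds.

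We now have positive functions $\mathcal A,\mathcal B\in C^1[0,T)$, comparable to $\ell_n$ and $\beta_n$ on $[t_n,t_{n+1}]$. They satisfy $\mathcal A(0)=\ell_0$, $\mathcal B(0)=\beta_0$, $\mathcal B\le3\beta_0$, and
$$\mathcal A'=2\mathcal B-1+O(\mathcal B^2),\qquad\mathcal A\mathcal B'=O(\mathcal B^2), \tag{17}$$
$$|U-(\mathcal A+\mathcal Bx^2)^{-q}|\le C\mathcal A^{-q}\mathcal B^2\langle x/\sqrt{\mathcal A}\rangle^3. \tag{18}$$
As $t\uparrow T$ we have $\mathcal A\to0$ and $\mathcal A'\to-1$, so $\mathcal A/(T-t)\to1$. On $[t_n,t_{n+1}]$ it follows that $s=\log(1/\ell_n)+O(1)\ge n\log2-O(1)$. With (16), this gives
$$\mathcal A=(T-t)(1+o(1)),\qquad 1/\mathcal B=ks+O(\sqrt s). \tag{19}$$

**The parameters.** For $\lambda>0$ put
$$\gamma=\frac1{\lambda^2\mathcal A(t)},\qquad w(y)=\lambda^{-2q}u(y/\lambda,t),\qquad z^\circ=\Big(\frac{\gamma\mathcal B}q,\ \frac\gamma2\Big).$$
Whenever $\frac12\le\gamma\le2$, estimate (18) says that
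$$\|w-\Psi_{z^\circ}\|_*\le C\mathcal B^2. \tag{20}$$
Choose $\lambda(t)$ so that
$$\gamma=\frac1{1+2\hat\beta},\qquad\text{where}\quad\frac1{\hat\beta}=\frac1{\beta_0}+k\log\frac T{T-t},$$
and let $(b,c)=z^\circ$. Then $\lambda(0)^2=(1+2\beta_0)/\ell_0=2c_0+2qb_0$, and (20) proves (ii). The formulas for $\lambda$ and $b$ in (iii) follow from (19). Finally,
$$c=\tfrac12-\hat\beta+O(\hat\beta^2)=\tfrac12-\frac1{ks}+O(s^{-2}),$$
which is the formula for $c$. ∎

## 4. Proof of Theorem 2

**Solving (O).** Let $\kappa\le\frac18$ and $D=\{(t,\lambda):0\le t<T,\ |\gamma-1|<\kappa\}$. For $(t,\lambda)\in D$ and $z=(b,c)\in R$, condition (O) reads
$$H(z):=\int(\Psi_z-w)\binom1{y^2}e^{-(c-1/4)y^2}dy=0 .$$
At $z=(0,\frac12)$, the derivatives $\partial_c\Psi_z$ and $\partial_b\Psi_z$ are nonzero multiples of $1$ and $y^2$. The Gram matrix of these two functions is invertible, and hence so is
$$J=\int\binom1{y^2}\,D_z\Psi_{(0,1/2)}\;e^{-y^2/4}dy .$$

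If $b_0$ is small relative to $\kappa$, then (20) gives $\|\Psi_z-w\|_*=O(\kappa)$ on $R$. Differentiating under the integral, we find $D_zH=J+O(\kappa)$ on $R$. In both estimates the constants depend only on $p$. Fix $\kappa$ so that the map $z\mapsto z-J^{-1}H(z)$ is $\frac12$-Lipschitz on the convex set $R$. Then $H$ has at most one zero in $R$.

By (20), $H(z^\circ)=O(\mathcal B^2)$. So the map sends a closed ball about $z^\circ$ of radius $C\mathcal B^2$ into itself. This ball lies in $R$, because the first coordinate of $z^\circ$ is comparable to $\mathcal B$ and the second is within $\kappa/2$ of $\frac12$. Thus $H$ has exactly one zero in $R$, and it satisfies
$$z(t,\lambda)=z^\circ+O(\mathcal B^2),\qquad\|w-\Psi_{z(t,\lambda)}\|_*\le C\mathcal B^2. \tag{21}$$

The function $H$ is $C^1$ in $(t,\lambda,z)$, up to $t=0$. To see this, substitute $y=\lambda x$ and use
$$\frac d{dt}\int u\phi=\int\big(u\phi''+|u|^{p-1}u\,\phi\big)$$
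for Schwartz functions $\phi$. The right side is continuous at $t=0$, since $u(t)\to u_0$ boundedly in $L^1_{\rm loc}$. By the implicit function theorem, $z(t,\lambda)$ is $C^1$ on $D$.

**Part (a).** Keep $\lambda(t)$ from §3 and take $(b,c)=z(t,\lambda(t))$. By (21), this changes $b$ and $c$ by $O(\mathcal B^2)$, which preserves (ii) and (iii).

**Part (b).** In $D$, conditions (O) and (G) amount to the ODE $\lambda'=(2c(t,\lambda)-\frac12)\lambda^3$, whose right side is $C^1$. It has a unique maximal solution with the given $\lambda(0)$. By (21), $(\lambda^{-2})'=1-4c=1-2\gamma+O(\mathcal B^2)$. By (17),
$$\mathcal A\gamma'=(\lambda^{-2})'-\gamma\mathcal A'=1-(1+2\mathcal B)\gamma+O(\mathcal B^2).$$
Put $\omega=\mathcal B^{-2}\big(\gamma-(1+2\mathcal B)^{-1}\big)$. Using (17) again,
$$\mathcal A\omega'=-(1+O(\mathcal B))\,\omega+O(1),\qquad\omega(0)=0 .$$
Hence $|\omega|\le C$, and so $\gamma=1-2\mathcal B+O(\mathcal B^2)$.

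In particular $|\gamma-1|\le\kappa/2$, so the solution stays in $D$ and exists on all of $[0,T)$. Any other triple as in (b) solves the same ODE while it is in $D$, and therefore coincides with this one. The stated estimates follow from (19) and (21), which also give
$$c=\tfrac12-\mathcal B+O(\mathcal B^2)=\tfrac12-qb+O(b^2). \tag{22}$$
∎

## Appendix. The error in $c$ under (G)

This appendix is not used above. It shows that the formula for $c$ in (iii) cannot be added to Theorem 2(b). The calculation is the classical one of [FK, HV], carried one order further. A term of this size was anticipated in [BrK].

**Proposition.** *The triple in Theorem 2(b) satisfies*
$$c=\frac12-\frac{p-1}{4ps}\Big(1+\frac{5(p-1)}{2p}\,\frac{\log s}s+O(s^{-1})\Big).$$

**Proof.** By (22), it suffices to show that $1/\mathcal B=ks-10\log s+O(1)$.

For $t$ near $T$, let $\psi(y,s)=(T-t)^qU(y\sqrt{T-t},t)-1$. This function is bounded by (9), and it satisfies
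$$\psi_s=\mathcal L\psi+\tfrac p2\psi^2+\tfrac{p(p-2)}6\psi^3+O(\psi^4),\qquad\mathcal L=\partial_y^2-\tfrac y2\partial_y+1 .$$
The operator $\mathcal L$ is symmetric for the measure $(4\pi)^{-1/2}e^{-y^2/4}dy$. The polynomials
$$h_0=1,\qquad h_2=y^2-2,\qquad h_4=y^4-12y^2+12$$
are eigenfunctions, with eigenvalues $1,0,-1$ and squared norms $1,8,384$. Also $h_2^2=h_4+8h_2+8$. Let $\psi_0,\xi,\psi_4$ be the coefficients of $\psi$ along $h_0,h_2,h_4$.

By (17) and (19), $\big(\mathcal A/(1-2\mathcal B)\big)'=-1+O(s^{-2})$. Hence $\mathcal A=(T-t)(1-2\mathcal B+O(s^{-2}))$, and (18) gives
$$\psi=\xi h_2+O(s^{-2}\langle y\rangle^4),\qquad\xi=-q\mathcal B+O(s^{-2})=-\frac1{4ps}+O(s^{-3/2}).$$
Projecting the equation, with dots denoting $d/ds$, we obtain
$$\dot\psi_0=\psi_0+4p\xi^2+O(s^{-3}),\qquad\dot\psi_4=-\psi_4+\tfrac p2\xi^2+O(s^{-3}),$$
$$\dot\xi=4p\xi^2+p\xi(\psi_0+48\psi_4)+20p(p-2)\xi^3+O(s^{-4}).$$
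In particular $\xi\dot\xi=O(s^{-3})$. Integrating the first equation backward from $s=\infty$, and the second forward, gives
$$\psi_0=-4p\xi^2+O(s^{-3}),\qquad\psi_4=\tfrac p2\xi^2+O(s^{-3}).$$
Therefore
$$\frac d{ds}\Big(-\frac1\xi\Big)=4p+40p(p-1)\xi+O(s^{-2})=4p-\frac{10(p-1)}s+O(s^{-3/2}).$$
Integrate, and use $1/\mathcal B=-q/\xi+O(1)$. ∎
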